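\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem*{The*}{Theorem}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\sff}{I\!I}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Area}{Area}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{H}}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\wb}{{\bar w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Will}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\jap}[1]{\langle #1\rangle}

\begin{document}

\title[Davey--Stewartson flow over Teichm\"uller space]{The Davey--Stewartson flow of tori with nontrivial normal bundle as a flat connection over Teichm\"uller space}
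\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On tori in the conformal 4--sphere with trivial normal bundle the Davey--Stewartson flow preserves the conformal type. We solve the flow for all tori with nontrivial normal bundle. Here it moves the conformal type, preserves the Willmore energy, and defines a flat connection over Teichm\"uller space. Parallel transport is given by a heat kernel formula that continues through all singularities. Along any given path it is nonsingular for an open dense set of tori. Hence, for fixed nonzero normal bundle degree, the spaces of conformal immersions of any two marked Riemann surfaces of genus one contain canonically homeomorphic open dense subsets.
\end{abstract}

\maketitle

\section{Introduction}

The Davey--Stewartson equation entered surface theory through the work of Konopelchenko \cite{Ko} and Taimanov \cite{Ta06}, who used it to deform the Dirac potentials of surfaces in 4--space. Burstall, Pedit, and Pinkall \cite{BPP} found the M\"obius invariant form
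\begin{equation}\label{DS}
\dot f^\perp=J\sff^\circ(X,X)
\end{equation}
of this deformation. Here $f$ is an immersed torus in $S^4$, $J$ is the complex structure of its normal bundle, $\sff^\circ$ its trace free second fundamental form, and $X$ a holomorphic vector field. Bohle \cite{Bo08} proved that the stationary tori in $S^3$ are those of constant mean curvature in a space form.

The flow is studied in \cite{Bo08} for tori with trivial normal bundle, because only then can it be completed to a conformal deformation. The spectral curve \cite{BLPP} and the finite gap theory \cite{Mc} require the same hypothesis. For nontrivial normal bundle the Willmore and constrained Willmore tori are classified \cite{LPP,Bo10}, but we know of no integration theory for general tori.

We show that the change of conformal type is itself the integrable structure in this case. The velocities \eqref{DS} form a real 2--plane which projects isomorphically to the tangent plane of Teichm\"uller space $\T$. So they define a connection, and one can speak of the flow along a path in $\T$. Write $T_t$ for the Riemann surface belonging to $t\in\T$, and $\Will=\int|H|^2dA$ for the Willmore energy of a stereographic projection.

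\begin{The*}
Let $f\colon T_0\to S^4$ be a conformally immersed torus with nontrivial normal bundle. The heat kernel formula \eqref{formula} extends $f$ to a family of branched conformal immersions $f_t\colon T_t\to S^4$, defined for all $t\in\T$, with the following properties.
\begin{enumerate}[(1)]
\item The Davey--Stewartson flow of $f$ along any path is, as long as it exists, given by $f_t$ and preserves $\Will$. In particular it has no holonomy.
\item Along a given compact path the flow exists for an open dense set of $f$.
\item For every $f$ and $t$, the number $(\Will(f)-\Will(f_t))/4\pi$ is a nonnegative integer. It bounds the number of points of $T_t$ at which the family is not smooth.
\end{enumerate}
\end{The*}

There is no assumption of small energy, analyticity, or finite type. As a consequence, the space of conformal immersions with given nonzero normal bundle degree is, outside closed nowhere dense sets, independent of the conformal type. This holds together with its M\"obius action and its Willmore functional (Corollary~\ref{cor}). We make no claim about the size of the set of singular $t$ for an individual torus.

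For twistor projections of elliptic curves in $\C\mathbb{P}^3$ the Dirac potential vanishes, and the connection becomes the heat equation of theta functions, the abelian model of Hitchin's connection \cite{Hi}. The theorem is a nonlinear extension of this to arbitrary immersed tori.

Our method descends from inverse scattering for the Davey--Stewartson~II equation with decaying data \cite{FA,NRT}; see \cite{LV} for the focusing case. We use solutions with a quadratic phase, as Bukhgeim \cite{Bu} did for inverse boundary problems and as is suggested by the pseudoconformal symmetry used by Ozawa \cite{Oz}. Our potentials do not decay, so the asymptotic theory has to be developed anew. The local form of the singularities is a matrix version of the Moutard transformation by which Taimanov \cite{Ta21} constructs singular solutions, and the energy count follows the pattern of the quaternionic Pl\"ucker formula \cite{FLPP}. Two analytic lemmas are proven in the appendix.

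\section{Invariants of Tori in the Conformal 4--Sphere}\label{sec:inv}

We recall in coordinates what we need from quaternionic holomorphic geometry \cite{FLPP,BLPP}. The 4--sphere is the space of lines in the right vector space $\Q^2$. It is oriented by the basis $1,i,j,k$ of the affine chart $[\,\cdot:1]$. Quaternionic functions of $w=x+iy$ have left and right derivatives
\[
\dbar K=\tfrac12(K_x+iK_y),\qquad \Phi\dbar=\tfrac12(\Phi_x+\Phi_yi),\qquad \Phi\del=\tfrac12(\Phi_x-\Phi_yi).
\]
Note that $(\Phi j)\del=(\Phi\dbar)j$. A complex function $u$ defines the \emph{right} and \emph{left Dirac equations}
\[
\Phi\dbar=\Phi uj,\qquad \dbar K=ujK .
\]
If $\Phi$ solves the first, then the form $\Phi\,dw\,K$ is closed when $K$ solves the second. The converse holds where $\Phi\neq0$. We use two local facts.
\begin{enumerate}[(L1)]
\item For smooth $u$, nontrivial solutions on a disc satisfy $K=w^nc+O(|w|^{n+1})$, respectively $\Phi=cw^n+O(|w|^{n+1})$, for some $n\geq0$ and $c\neq0$ \cite{FLPP}.
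\item (Similarity principle, see \cite{FHS}.) Let a $\C^N$--valued function on a punctured disc satisfy $|\Phi\dbar|\leq C|\Phi|$ with $C\in L^p$, $2<p<\infty$. Then near the center it is the product of an invertible matrix of class $W^{1,p}$ and a holomorphic function on the punctured disc.
\end{enumerate}

Let $f\colon T_0=\C/\Gamma\to S^4$ be a conformal immersion, viewed as a line subbundle $L$ of $T_0\times\Q^2$, and let $z$ be the coordinate of $\C$. The sections $\Psi$ of $L$ with $\Psi\dbar\in L$ are the $\Psi=(f,1)^T\phi$ with $f_y\phi=f_x\phi i$. They are the sections of a complex line bundle, on which the complex linear part of $\Psi\mapsto\Psi\dbar$ is a holomorphic structure. Let $d$ be its degree and put $B=\pi d/\Area(T_0)$. By the Appell--Humbert theorem $f$ has a nowhere vanishing lift $\Psi\colon\C\to\Q^2$, unique up to a complex constant, with
\begin{equation}\label{lift}
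\Psi\dbar=\Psi Uj,\qquad \Psi(z+\gamma)=\Psi(z)g_\gamma(z),\qquad g_\gamma(z)=\omega_\gamma e^{B\bar\gamma(z+\gamma/2)}
\end{equation}
for $\gamma\in\Gamma$, where $|\omega_\gamma|=1$. The function $|\Psi|e^{-B|z|^2/2}$ is periodic, and the \emph{potential} $U$ satisfies
\begin{equation}\label{Uper}
U(z+\gamma)=U(z)\,\bar g_\gamma(z)/g_\gamma(z).
\end{equation}

Suppose $d\neq0$. We identify $\T$ with the disc $|2Bt|<1$ by setting
\[
w=s-2Bt\bar s,\qquad \gamma_t=\gamma-2Bt\bar\gamma,\qquad T_t=\C/\{\gamma_t\mid\gamma\in\Gamma\}.
\]
Thus $s$ is a coordinate on the fixed real torus $\C/\Gamma$, and $w$ is a conformal coordinate on $T_t$. The constant $\bar s_\wb=(1-|2Bt|^2)^{-1}$ has integral $\Area(T_0)$ over $T_t$. The multipliers
\begin{equation}\label{mult}
g_\gamma(w,t)=\omega_\gamma e^{B\bar\gamma(w+\gamma_t/2)}
\end{equation}
define a holomorphic line bundle of degree $d$ on each $T_t$.

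Now let $\Phi=(f,1)^T\phi$ be any local solution of $\Phi\dbar=\Phi uj$ with $\phi\neq0$. Put $\varpi(v)=v_1-fv_2$ for $v\in\Q^2$, and $\xi=\varpi(\Phi\del)$. Then
\[
df=\xi\,dw\,\phi^{-1},
\]
so $f$ is conformal. Where $\xi\neq0$, the normal vectors are the $\xi cj\phi^{-1}$ with $c\in\C$, and $J$ multiplies $c$ by $i$. For the lift \eqref{lift} both $\xi$ and $\phi$ have multipliers $g_\gamma$, so the normal bundle has degree $-2d$.

Write $\phi^{-1}(\phi\del)=A+hj$ with complex $A$ and $h$. Then
\[
\theta=\phi^{-1}d\phi=A\,dw+(u\,dw+h\,d\wb)j,
\]
and the complex part of $d\theta+\theta\wedge\theta=0$ reads $A_\wb=|h|^2-|u|^2$. Closedness of $df$ means that $\eta=\xi^{-1}d\xi$ satisfies $\eta\wedge dw+dw\wedge\theta=0$. Hence the $\C j$--part of $\eta$ is $(-h\,dw+\tilde u\,d\wb)j$ for some complex function $\tilde u$. The normal part of the Hessian $\xi(\eta\,dw-dw\,\theta)\phi^{-1}$ is
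\begin{equation}\label{II}
\sff=\xi\,(\tilde u\,d\wb^2-2h\,dw\,d\wb-u\,dw^2)\,j\phi^{-1}.
\end{equation}
In particular
\begin{equation}\label{H}
|H|^2dA=4|h|^2dx\,dy=4(|u|^2+A_\wb)\,dx\,dy .
\end{equation}
If $\Phi$ has the multipliers \eqref{mult}, then $A-B\bar s$ is periodic. For the immersion \eqref{lift} this gives
\begin{equation}\label{W0}
\Will(f)=4\int_{T_0}|U|^2+4\pi d .
\end{equation}

\section{Davey--Stewartson Flow along a Path}

Let $t(\tau)$, $0\leq\tau\leq1$, be a smooth path in $\T$ with $t(0)=0$. A \emph{Davey--Stewartson flow of $f$ along this path} is a smooth family of immersions that starts at $f$, has conformal type $t(\tau)$, and satisfies \eqref{DS} at each time for some holomorphic vector field $X$.

We translate \eqref{DS} into an equation for lifts. A variation $\dot\Phi$ induces $\dot f=\varpi(\dot\Phi)\phi^{-1}$. From $\varpi(d(\Phi\del))=\xi(\eta+dw(A+hj))$ we see that the $\C j$--part of $\xi^{-1}\varpi(\Phi\del^2)$ is $\tilde uj$. For $\vartheta\in\C$ the variation
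\begin{equation}\label{vel}
\dot\Phi=(\Phi\del^2)\vartheta+(\Phi\del)\vartheta uj
\end{equation}
therefore has $\dot f^\perp=\xi(\tilde u\bar\vartheta+u\vartheta)j\phi^{-1}$. By \eqref{II} this is \eqref{DS} with $\vartheta=-i\,dw(X)^2$.

\begin{Lem}\label{unique}
Let $d\neq0$. Along a Davey--Stewartson flow one has $\dot t=-i\,dw(X)^2$. Two flows of $f$ along the same path agree up to reparametrization.
\end{Lem}

\begin{proof}
Parametrize the family conformally by $T_{t(\tau)}$. Line bundles of the same nonzero degree differ by a translation. After a further reparametrization we thus have a smooth family of lifts $\Phi$, starting at $\Psi$, with $\Phi\dbar=\Phi uj$ and multipliers \eqref{mult}.

Write the four entries of $\Phi$ and $j\Phi$ as $\varphi+\psi j$ with $\varphi,\psi\in\C^4$. Then $\varphi_\wb=-\bar u\psi$ and $\psi_w=u\varphi$. Since $[\Phi]$ is immersed, the vectors $\varphi,\psi,\varphi_w,\psi_\wb$ are independent. The derivative $\dot\Phi$ at fixed $w$ equals \eqref{vel} up to a tangential term and a multiple of $\Phi$. So there are complex functions $b,c_1,c_2$ with
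\begin{align*}
\dot\varphi&=\vartheta\varphi_{ww}-\bar\vartheta\bar u\psi_\wb+b\varphi_w+\bar b\varphi_\wb+c_1\varphi-\bar c_2\psi,\\
\dot\psi&=\bar\vartheta\psi_{\wb\wb}+\vartheta u\varphi_w+b\psi_w+\bar b\psi_\wb+\bar c_1\psi+c_2\varphi .
\end{align*}
Comparing coefficients in $\dot\psi_w=\dot u\varphi+u\dot\varphi$ gives $b_\wb=0$, $c_2=-\vartheta u_w$, and
\begin{equation}\label{DSII}
\begin{split}
(c_1)_\wb&=2\vartheta(|u|^2)_w,\\
\dot u&=\bar\vartheta u_{\wb\wb}-\vartheta u_{ww}+(bu)_w+\bar bu_\wb+(\bar c_1-c_1)u .
\end{split}
\end{equation}

If a function has additive periods $\lambda\bar\gamma$, the mean of its $\wb$--derivative is $\lambda\bar s_\wb$. Differentiate $\varphi(w+\gamma_t)=g_\gamma(w,t)\varphi(w)$ in $\tau$. The coefficient of $\varphi_w$ shows that $b$ has periods $2B(\dot t-\vartheta)\bar\gamma$. Hence $\dot t=\vartheta$ and $b$ is constant. The coefficient of $\varphi$ then shows that $c_1$ has periods $-Bb\bar\gamma$, hence $b=0$. Rescaling $\Phi$ by a complex function of $\tau$, we arrange that $c_1$ has mean zero.

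Let $v$ be the difference of the potentials of two flows. The linear part of \eqref{DSII} contributes $2\Re I_w$ to $\del_\tau|v|^2$, where $I=\vartheta(v\bar v_w-\bar vv_w)$. The function $I$ has periods $2B\vartheta\bar\gamma|v|^2$, while a point with fixed $s$ moves with velocity $\dot w=-2B\vartheta\bar s$. So $I+\dot w|v|^2$ is periodic, and the linear part does not contribute to the derivative of $\int_{T_t}|v|^2$. On uniformly bounded functions, $u\mapsto c_1$ is Lipschitz in $L^2$. Gronwall's inequality now gives $v=0$.

The difference of the two lifts thus solves one linear evolution equation, and at each time a Dirac equation. Elliptic estimates bound its $C^2$--norm on a fundamental domain by its $C^0$--norm. It vanishes by a second application of Gronwall's inequality.
\end{proof}

\section{The Heat Kernel of a Dirac Potential}\label{sec:kernel}

In this section $U$ is any smooth function satisfying \eqref{Uper}, and $0<|2Bt|<1$. We look for solutions $K(z)$ of $\dbar K=UjK$ on the whole plane that grow like
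\[
E=E_w=e^{-(z-w)^2/4t}.
\]
Put
\[
\eps^2=2t,\qquad z=s+\eps\zeta,\qquad \sigma=\eps^2\,\frac{\bar z-\bar s}{z-s}=|\eps|^2\,\frac{\bar\zeta}{\zeta},\qquad K=\eps^{-1}Em .
\]
Then $E=e^{-(\zeta+B\eps\bar s)^2/2}$, and the equation becomes
\[
Dm:=\dbar_\zeta m-qjm=0,\qquad q=\eps\,U(s+\eps\zeta)\,\bar E/E .
\]
In this form it depends smoothly on the parameters $p=(s,\eps)$, including $\eps=0$. We also allow $U$ to depend smoothly on further parameters, which we include in $p$. For $\eps\neq0$ we pass freely between $m(\zeta)$ and $K(z)$.

We begin with formal solutions
\[
m=\alpha+j\bar\eps\beta E/\bar E,\qquad\text{that is,}\qquad K=(\alpha+j\eps\beta)E/\eps,
\]
where $\alpha=\sum_{k\leq n}\alpha_k(z,\sigma)\zeta^k$ and $\beta=\sum_{k<n}\beta_k(z,\sigma)\zeta^k$. The coefficients are complex, smooth in $z$, and holomorphic in $\sigma$ for $|B\sigma|<1$. The $\alpha_k$ are periodic in $z$, and the $\beta_k$ have the multipliers of $\bar U$. Treating $z$ and $\sigma$ as independent, the equation reads
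\begin{align}
(1-B\sigma)\beta_{k-1}&=-\bar U\alpha_k+\eps(\del_z-B\bar z)\beta_k+(k+1-\sigma\del_\sigma)\beta_{k+1},\label{rec1}\\
\del_{\bar z}\alpha_{k-1}&=-\eps(\del_\sigma\alpha_k+U\beta_{k-1}).\label{rec2}
\end{align}
The operator $\del_z-B\bar z$ preserves the multipliers of $\bar U$.

We solve these equations by descending induction. Let $[\,\cdot\,]_0$ denote the mean over $T_0$ and put $\rho=[|U|^2]_0$. The preceding step determines $\alpha_k-[\alpha_k]_0$. By \eqref{rec1}, the solvability condition $[\del_\sigma\alpha_k+U\beta_{k-1}]_0=0$ of \eqref{rec2} prescribes
\[
\del_\sigma[\alpha_k]_0-\frac{\rho}{1-B\sigma}[\alpha_k]_0 .
\]
So formal solutions correspond bijectively to the sequences of values of $[\alpha_k]_0$ at $\sigma=0$. Let $m_n$, or $K_n$, be the solution with values $\delta_{kn}$. Its coefficients are polynomials in $\eps$, and its leading term is
\[
M\zeta^n,\qquad M=(1-B\sigma)^{-\rho/B}.
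\]

Each derivative in $(\zeta,p)$ raises the growth of a term by at most $|\zeta|^2$. Borel summation therefore turns $m_n$, for $p$ in a compact set, into a smooth function of $(\zeta,p)$, and $Dm_n$ is a smooth family in the Schwartz space $\Sch$. We call a smooth function $m(\zeta,p)$ an \emph{admissible family} if it has an asymptotic expansion $\sum_{k\leq n}m_kc_k(p)$ with smooth $\Q$--valued $c_k$, locally uniformly in $p$, that may be differentiated arbitrarily often in $(\zeta,p)$. For fixed $p$ let
\[
\A^n=\{m\in C^\infty(\C,\Q)\mid m=O(|\zeta|^n)\text{ at infinity},\ Dm\in\Sch\},
\]
and write $\jap\zeta=(1+|\zeta|^2)^{1/2}$. The next lemma is proven in the appendix.

\begin{Lem}\label{analysis}
\begin{enumerate}[(a)]
\item Every $m\in\A^n$ has a unique asymptotic expansion $\sum_{k\leq n}m_kc_k(m)$ with $c_k(m)\in\Q$.
\item At any $p_0$ the kernel of $D$ on $\A^{-1}$ has finite dimension $r$ over $\Q$. There are a column $\ell$ of $r$ point evaluations and a row $Y$ of $r$ functions in $C_c^\infty$ such that $D'=D+Y\ell\colon\A^{-1}\to\Sch$ has an inverse $G$ for all $p$ near $p_0$. Moreover $|Gy|\leq C\|\jap\zeta y\|_{L^4}$.
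\item If $y\in\Sch$ depends smoothly on $p$, then $Gy$ agrees at each parameter, to any given order, with an admissible family. Its values, its coefficients $c_k$, and its integrals along lines against smooth families of Schwartz functions are smooth in $p$.
\end{enumerate}
If $\eps\neq0$ at $p_0$, then $Y$ and $\ell$ can be taken independent of $p$ when written in terms of $z$ and $K$.
\end{Lem}

We call $p_0$, or the corresponding $(w,t)$, \emph{exceptional} if $r>0$. The exceptional set is closed. It contains no point with $\eps=0$, where $q=0$. The function $m_0-GD'm_0$ is the only solution of $D'm=0$ in $\A^0$ with $c_0=1$. We denote it by $K'$. At non--exceptional points $D'=D$; there we write $K=K(z;w,t)$ and call it the \emph{heat kernel} of $U$.

From now on $\eps\neq0$, and derivatives in $w$ and $t$ are taken at fixed $z$. We put $c(\cdot)=\eps^{-1}c_{-1}(\cdot)$ and define complex functions $V$ and $u$ of $(w,t)$ by
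\[
c(K)=V+uj .
\]

\begin{Lem}\label{lax}
At non--exceptional points there are smooth functions $v_1,v_2$ of $(w,t)$ with
\begin{gather}
K\dbar_w=Kuj,\qquad K\del_t=K\del_w^2+Kv_1,\qquad K\dbar_t=(K\del_w)uj+Kv_2,\label{Lax}\\
V_\wb=\rho\,\bar s_\wb-|u|^2 .\label{mass}
\end{gather}
Near an arbitrary point, $K'\dbar_w=K'u'j$ with smooth complex $u'$. If $y\in C_c^\infty$ is independent of $w$, then for fixed $t$
\begin{equation}\label{dG}
d(Gy)=K'\,dw\,c(Gy),\qquad \dbar_w\,c(Gy)=u'j\,c(Gy).
\end{equation}
\end{Lem}

\begin{proof}
Parameter derivatives of formal solutions are formal solutions. Write $O(k)$ for a combination of the $K_l$ with $l\leq k$. The series $\alpha$ and $\beta$ depend on $s$ only through $\zeta=(z-s)/\eps$ and $\sigma$, and they are holomorphic in $\eps$. So $\del_s$ and $\del_{\bar s}$ lower their order, $\del_\eps$ does not raise it, and $\del_{\bar\eps}$ annihilates them. The factor $E/\eps$ is holomorphic in $(w,t)$ and solves the heat equation, and $E_w/E=\zeta/\eps+B\bar s$ for the $w$--derivative $E_w$. Hence
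\begin{gather*}
K_k\del_w=K_{k+1}\eps^{-1}+O(k),\qquad K_k\del_t-K_k\del_w^2=O(k),\\
K_k\dbar_w=O(k-1),\qquad K_k\dbar_t=O(k-1).
\end{gather*}
From $\sigma_{\bar s}=-\eps/\zeta$, $\sigma_s=\sigma/\eps\zeta$ and $M'(0)=\rho$ we get more precisely
\[
K_0\dbar_w=-K_{-1}\,\eps\rho\,\bar s_\wb+O(-2).
\]

By Lemma~\ref{analysis}(c) we may differentiate the expansion $K=K_0+K_{-1}\eps V+K_{-1}\eps uj+O(-2)$ termwise. A factor $j$ on the right exchanges $\del$ and $\dbar$. We find $K\dbar_w=K_0uj+O(-1)$, and we find that $K\del_t-K\del_w^2$ and $K\dbar_t-(K\del_w)uj$ are $O(0)$. All three functions are annihilated by $D$, and a solution in $\A^0$ equals $K$ times its coefficient $c_0$. This proves \eqref{Lax}. The complex part of the coefficient $c_{-1}$ in $K\dbar_w=Kuj$ is \eqref{mass}.

The operator $D'$ also commutes with parameter derivatives and right multiplications. So the same argument gives the equation for $K'$, and it gives the first equation in \eqref{dG} because $D'd(Gy)=0$. The second expresses that $K'\,dw\,c(Gy)$ is closed for every $z$.
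\end{proof}

The operators $(S_\gamma K)(z)=g_\gamma(z)K(z+\gamma)$ preserve the left Dirac equation. One checks that $S_\gamma E_{w+\gamma_t}=E_w\,g_\gamma(w,t)$, where the subscripts again denote the parameter. The same relation follows for every $K_n$. Thus the exceptional set is periodic and
\begin{equation}\label{Kper}
S_\gamma K(\,\cdot\,;w+\gamma_t,t)=K(\,\cdot\,;w,t)\,g_\gamma(w,t).
\end{equation}
Under $w\mapsto w+\gamma_t$ the quaternion $c(K)$ is conjugated by $g_\gamma(w,t)$. So $V$ and $|u|$ are functions on $T_t$.

A functional $y\mapsto\int\kappa y$ in the $z$--plane annihilates $DC^\infty_c$ if and only if $\kappa\dbar=-\kappa Uj$. This says that $j\bar\kappa$ solves the left Dirac equation with potential $\bar U$, which satisfies \eqref{Uper} with $-B$ in place of $B$. Replacing also $t$ by $-t$, we see that the results of this section apply to such \emph{adjoint solutions}, with $1/E$ in place of $E$.

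\begin{Lem}\label{UC}
A solution $K$ of $\dbar K=UjK$ for which $E_w^{-1}K$ is rapidly decreasing for some $w$ vanishes identically.
\end{Lem}

\begin{proof}
Fix $t$ and let $O$ be the set of $w$ for which $E_w^{-1}K$ is rapidly decreasing. Choose $D'$ on a disc about a point of the closure of $O$, and let $w_0\in O$ lie in this disc. The function $y=D'K=Y\ell(K)$ has compact support, and $Gy=K$ at $w_0$.

Replace $E_w^{-1}$ in $E_w^{-1}K$ by a Taylor polynomial at $w_0$. This gives a smooth family in $\Sch$ which solves the equation defining $Gy$ to arbitrarily high order at $w_0$. So $c(Gy)$ vanishes to infinite order there. By \eqref{dG} and (L1) it vanishes on the disc, and $Gy=K$ on the disc. Hence $E_w^{-1}K$ is bounded for all $w$ in the disc. The quotients $E_w/E_{w'}$ are exponentials of linear functions of $z$, so $E_w^{-1}K$ even decays exponentially. It follows that $O=\C$.

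The solutions with $O=\C$ form a finite dimensional space, invariant under all $S_\gamma$. Since $|B\eps^2|<1$ we can choose $\gamma$ with $\Re(\gamma^2/\eps^2)>|B||\gamma|^2$. If the space is nontrivial, it contains an eigenvector $K$ of $S_\gamma$. For $K(z)\neq0$ we then have
\[
|K(z+n\gamma)|=e^{-B|\gamma|^2n^2/2+O(n)},\qquad |E(z+n\gamma)|=e^{-\Re(\gamma^2/\eps^2)n^2/2+O(n)} .
\]
This contradicts the boundedness of $E^{-1}K$.
\end{proof}

We describe now the heat kernel near an exceptional point $(w_0,t)$. Choose $D'$ as in Lemma~\ref{analysis}(b) and put
\[
Z=GY,\qquad \Omega=1-\ell(Z),\qquad a=\ell(K'),\qquad c=c(Z).
\]
Here $Z$ and $c$ are rows, $a$ is a column, and $\Omega$ is an $r\times r$ matrix. The kernel of $D$ on $\A^{-1}$ consists of the $Zv$ with $\Omega v=0$, so $\Omega(w_0,t)=0$. Where $\Omega$ is invertible,
\begin{equation}\label{moutard}
K=K'+Z\Omega^{-1}a .
\end{equation}
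For fixed $t$, \eqref{dG} gives $d\Omega=-a\,dw\,c$. The functionals $\kappa=\ell G$ satisfy $\kappa D=\Omega\ell$ and $\kappa(Y)=1-\Omega$. At $w_0$ they are therefore $r$ independent adjoint solutions.

We may multiply $(\Omega,a,\kappa)$ from the left and $(\Omega,c,Z)$ from the right by constant invertible matrices. This affects neither \eqref{moutard} nor the formula for $d\Omega$. In local statements we write $w$ for $w-w_0$.

\begin{Lem}\label{exceptional}
After such a change of bases there are integers $0\leq\mu_1<\dots<\mu_r$ and $0\leq\nu_1<\dots<\nu_r$ such that, for fixed $t$,
\begin{gather*}
a_k=w^{\mu_k}(1+O(|w|)),\qquad c_l=w^{\nu_l}(1+O(|w|)),\\
\Omega_{kl}=-\frac{w^{\mu_k+\nu_l+1}}{\mu_k+\nu_l+1}(1+O(|w|)).
\end{gather*}
The exceptional points of $T_t$ form a finite set. Near each such point $P$, the potential $u$ is bounded and $(\Omega^{-1}a)_l=O(|w|^{-\nu_l-1})$. With $n(P)=\sum_k(\mu_k+\nu_k+1)$ we have
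\begin{equation}\label{plancherel}
\int_{T_t}|u|^2=\int_{T_0}|U|^2-\pi\sum_Pn(P).
\end{equation}
\end{Lem}

\begin{proof}
Suppose $cv\equiv0$ for a column $v$. By \eqref{dG}, $Zv$ is independent of $w$. It solves the Dirac equation, and $E_w^{-1}Zv$ is bounded for all $w$ near $w_0$, hence rapidly decreasing. Lemma~\ref{UC} gives $v=0$.

Suppose $va\equiv0$ for a row $v$. By \eqref{dG} the adjoint solution $v\kappa$ is independent of $w$. By the bound in Lemma~\ref{analysis}(b) and interior estimates, $v\kappa E_w$ grows at most polynomially for all $w$ near $w_0$. So it decreases rapidly, and again $v=0$.

Thus the entries of $a$, and those of $c$, are independent solutions of Dirac equations with smooth potential $u'$. By (L1) and Gaussian elimination we reach the stated form of $a$ and $c$. Integrating $d\Omega=-a\,dw\,c$ gives
\[
\Omega=-\diag(w^{\mu_k+1})\,(C+O(|w|))\,\diag(w^{\nu_l}),\qquad C_{kl}=\frac1{\mu_k+\nu_l+1}.
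\]
The Cauchy matrix $C$ is invertible. So the exceptional point is isolated in $T_t$, and $\Omega^{-1}a$ has the stated growth.

The matrix with all entries $1$ equals $\diag(\mu_k+1)C+C\diag(\nu_l)$. Multiplying by $C^{-1}$ and taking traces shows that the entries of $C^{-1}$ sum to $n(P)$. Now \eqref{moutard} yields
\[
V+uj=c(K')+c\,\Omega^{-1}a=-\frac{n(P)}{w}+O(1).
\]
Hence $u$ is bounded. Integrating \eqref{mass} over the complement of small discs about the exceptional points gives \eqref{plancherel}.
\end{proof}

\section{Davey--Stewartson Flow over Teichm\"uller Space}

Let $f\colon T_0\to S^4$ be a conformal immersion with nontrivial normal bundle. Let $\Psi$ be its lift \eqref{lift} and $K$ the heat kernel of its potential. At non--exceptional points we define
\begin{equation}\label{formula}
\Phi(w,t)=\frac1{\sqrt{2\pi}}\int_{s+\eps\R}\Psi(z)\,dz\,K(z;w,t)=\frac1{\sqrt{2\pi}}\int_\R\Psi(s+\eps\zeta)\,E\,m\,d\zeta .
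\end{equation}
The integrand has Gaussian decay because $|B\eps^2|<1$. The formula thus converges over all of Teichm\"uller space. Replacing $\eps$ by $-\eps$ changes the sign of $K$ and the orientation of the line, and so leaves $\Phi$ unchanged. The second expression also makes sense for $\eps=0$, where $m=1$ and $\Phi=\Psi$. Since $\mathrm{GL}(2,\Q)$ acts on $\Psi$ without changing $U$, the construction commutes with orientation preserving M\"obius transformations.

\begin{The}\label{main1}
For every $t\in\T$ the map $[\Phi(\,\cdot\,,t)]$ extends across a finite set to a nonconstant branched conformal immersion $f_t\colon T_t\to S^4$, of class $W^{2,p}$ for all $p<\infty$. There are integers $\df(P)\geq0$, $P\in T_t$, all but finitely many of them zero, such that
\[
\Will(f_t)=\Will(f)-4\pi\sum_{P\in T_t}\df(P).
\]
The map $(w,t)\mapsto f_t(w)$ is smooth near every point with $\df(P)=0$.
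\end{The}

We call $t$ \emph{regular} for $f$ if $f_t$ is an immersion with $\Will(f_t)=\Will(f)$. By Theorem~\ref{main1} the regular $t$ form an open neighborhood of $0$. Let $\M_t$ be the space of immersions of the marked torus with conformal type $t$ and normal bundle degree $-2d\neq0$, equipped with the $C^\infty$--topology.

\begin{The}\label{main2}
Let $t(\tau)$, $0\leq\tau\leq1$, be a smooth path in $\T$ starting at $0$.
\begin{enumerate}[(a)]
\item The Davey--Stewartson flow of $f$ along the path exists if and only if every $t(\tau)$ is regular. It then equals $f_{t(\tau)}$ up to reparametrization.
\item The immersions for which it exists form an open dense subset of $\M_0$. On this subset the flow depends continuously on $f$.
\end{enumerate}
\end{The}

Any conformal type can serve as the base point, and flows can be reversed and concatenated. Taking the tori whose flow exists along some path from $t_0$ to $t_1$, we obtain:

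\begin{Cor}\label{cor}
For all $t_0,t_1\in\T$ the Davey--Stewartson flow defines, modulo reparametrization, a homeomorphism $\Pi_{t_1t_0}$ between open dense subsets of $\M_{t_0}$ and $\M_{t_1}$. It is independent of the path, preserves the Willmore energy, and commutes with orientation preserving M\"obius transformations. Moreover $\Pi_{t_2t_1}\Pi_{t_1t_0}=\Pi_{t_2t_0}$ wherever the left hand side is defined.
\end{Cor}

The form $\Psi\,dz\,K$ is closed. So, locally in $(w,t)$ with $t\neq0$, the line in \eqref{formula} may be kept fixed. Therefore $\Phi$ satisfies the equations \eqref{Lax}. By \eqref{Kper} it has the multipliers \eqref{mult}. We show first that it cannot degenerate on a whole torus.

\begin{Lem}\label{inj}
For a nonzero row $v\in\Q^2$, the function $v\Phi(\,\cdot\,,t)$ does not vanish on any open set.
\end{Lem}

\begin{proof}
For $t=0$ this holds because $f$ is immersed. Let $\mathcal R$ be the set of non--exceptional points with $t\neq0$. It is open and has nonempty connected fibers over the punctured disc, so it is connected.

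Put $\Xi=(v\Phi,v\Phi\del_w)$. Apply $\del_w$ to the first and third equation in \eqref{Lax}, and use $((\Phi\del_w)uj)\del_w=(((\Phi\del_w)u)\dbar_w)j$. This gives, locally on $\mathcal R$,
\[
|\Xi\dbar_w|+|\Xi\dbar_t|\leq C|\Xi| .
\]
By (L2) on complex lines, the set where $v\Phi$ vanishes to infinite order is open in $\mathcal R$. It is also closed. If $v\Phi(\,\cdot\,,t)$ vanishes on an open set, it is nonempty, because \eqref{Lax} expresses all $t$--derivatives by $w$--derivatives. Then $v\Phi\equiv0$, and $t\to0$ gives the contradiction $v\Psi\equiv0$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{main1})]
Fix $t\neq0$. By \eqref{moutard}, near an exceptional point
\begin{equation}\label{Phi}
\Phi=\Phi'+I\,\Omega^{-1}a,\qquad dI=\Phi'\,dw\,c,
\end{equation}
where $\Phi'$ and $I$ are the integrals \eqref{formula} of $K'$ and $Z$ along a fixed line. They are smooth in $(w,t)$. So $\Phi=O(|w|^{-\nu_r-1})$.

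Since $u$ is bounded, (L2) and Lemma~\ref{inj} show that near every $P\in T_t$ we have $\Phi=\tilde\Phi w^k$. Here $k=\ord_P\Phi$ is an integer and $\tilde\Phi$ is nowhere zero and of class $W^{1,p}$ for all $p<\infty$. Thus $f_t=[\tilde\Phi]$ is a nonconstant conformal map of class $W^{1,p}$, smooth outside a finite set.

Choose the point at infinity off its image and write $\tilde\Phi=(f_t,1)^T\tilde\phi$. With $N=\tilde\phi i\tilde\phi^{-1}$ we have $(f_t)_y=(f_t)_xN$. Hence $\Delta f_t=(f_t)_xN_y-(f_t)_yN_x$, and $f_t\in W^{2,p}$ for all $p<\infty$. Closedness of $df_t=\tilde\xi\,dw\,\tilde\phi^{-1}$ gives $|\tilde\xi\dbar|\leq C|d\tilde\phi||\tilde\xi|$. By (L2) the zeros of $df_t$ are isolated and of finite order.

Integrate \eqref{H} over the complement of small discs about the zeros of $\Phi$ and the exceptional points. Near $P$ we have $A\,dw=k\,dw/w+O(|d\tilde\phi|)$, and the integral of the error over the boundary circle tends to zero along a sequence of radii. As $A-B\bar s$ is periodic, we get
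\[
\Will(f_t)=4\int_{T_t}|u|^2+4\pi d-4\pi\sum_P\ord_P\Phi .
\]
By \eqref{W0} and \eqref{plancherel} this is the asserted formula with
\[
\df(P)=n(P)+\ord_P\Phi,
\]
where $n(P)=0$ at non--exceptional points.

At a non--exceptional point $\df(P)\geq0$. Equality means $\Phi\neq0$, and then the family is smooth nearby. At an exceptional point $\ord_P\Phi\geq-\nu_r-1\geq-n(P)$, so again $\df(P)\geq0$. Equality forces $r=1$, $\mu_1=0$ and $I(P)\neq0$. Then
\[
\Phi a^{-1}\Omega=\Phi'a^{-1}\Omega+I
\]
is a nonvanishing lift that is smooth in $(w,t)$. Its differential for fixed $t$ is $d(\Phi'a^{-1})\Omega$, so $P$ is a branch point. We note for later use that for regular $t$ there are therefore no exceptional points and no zeros of $\Phi$.

It remains to prove smoothness at $t=0$. By Lemma~\ref{analysis}(c), $\Phi$ is smooth in $(s,\eps)$ near $\eps=0$. So $t\mapsto f_t$ is continuous into the space of smooth immersions near $t=0$, and smooth for $t\neq0$. By \eqref{Lax}, for $t\ne0$ its derivative in the direction $\vartheta$ at fixed $w$ is induced by \eqref{vel}. This expression for $\dot f$ is unchanged if $\Phi$ is multiplied by a complex constant. Up to such a constant, $\Phi$ is obtained from $f_t$ by solving a linear $\dbar$--problem on $T_t$. Hence if $t\mapsto f_t$ is $C^k$, then its derivative extends to a $C^k$ map across $t=0$. Smoothness follows by induction.
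\end{proof}

The family $f_t$ is a local section of the map that assigns to an immersion its conformal type. This map is therefore a submersion, and $\M_0$ is a Fr\'echet manifold. Locally on $\M_0$, the conformal parametrization and the lift \eqref{lift} can be chosen to depend smoothly on $f$, with fixed $\omega_\gamma$ after a small translation. In Fr\'echet spaces openness and smoothness can be tested along smooth curves \cite[\S4]{KM}. So, by Lemma~\ref{analysis}, $\Omega$ and $\Phi$ are smooth functions of $f$ as well. The following lemma is proven in the appendix.

\begin{Lem}\label{variation}
In the situation of Lemma~\ref{exceptional}, the image of the derivative of $\Omega_{11}(w_0,t)$ with respect to $f\in\M_0$ contains a plane $x^*\C jx$ with nonzero $x,x^*\in\Q$. If $\mu_1=\nu_1=0$, this plane is $\C j$.
\end{Lem}

\begin{proof}[Proof (of Theorem \ref{main2})]
(a) If all $t(\tau)$ are regular, $f_{t(\tau)}$ is a smooth family of immersions. It is a flow by \eqref{Lax} and \eqref{vel}. Conversely, suppose a flow exists, and let $\tau_1$ be the first time at which $t(\tau)$ is not regular. By Lemma~\ref{unique} the conformally parametrized flow agrees with $f_{t(\tau)}$ for $\tau<\tau_1$, up to translations of the torus. Pass to the limit along a sequence for which the translations converge. Then $f_{t(\tau_1)}$ agrees with an immersion of energy $\Will(f)$ outside a finite set, hence everywhere. So $t(\tau_1)$ is regular, a contradiction.

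(b) We have seen that $t$ is regular if and only if $T_t$ has no exceptional points and $\Phi$, $\Phi\del_w$ are everywhere independent. This gives openness and continuity.

For density we show first that the $f$ with an exceptional point over the path form a meager set. Near an exceptional triple $(f,w,\tau)$ with kernel dimension $r$, the triples with the same kernel dimension are the zeros of $\Omega$. Consider one such zero, and let $o=\mu_1+\nu_1+1$ be the vanishing order of $\Omega$ in $w$ there. The map
\[
(\Omega_{11},\ \del_x^{\,o-1}\Omega_{11}),\qquad x=\Re w,
\]
vanishes at all zeros of order $o$. Its derivative in $(f,w)$ has rank at least~4. Indeed, if $o=1$, variations of $w$ give $\C$ and variations of $f$ give $\C j$. If $o>1$, variations of $w$ have rank~0 on the first entry and rank~2 on the second, while variations of $f$ have rank at least~2 on the first.

Choose four real components of this map that form a submersion. The submersion property holds along a fixed finite dimensional space of directions in a chart of $\M_0$, and it persists nearby. Since $(w,\tau)$ has only three real dimensions, Sard's theorem applies: the nearby $f$ for which the four components have a common zero in a small compact neighborhood of $(w,\tau)$ form a closed nowhere dense set. For each $r$ and $o$ countably many neighborhoods suffice. This proves meagerness.

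Let $f^*$ be the composition of $f$ with the antipodal map $L\mapsto L^\perp$ defined by the standard Hermitian form of $\Q^2$. This map reverses the orientation and hence $J$. It takes flows along the path to flows along the path, with $X$ replaced by $iX$. By Baire's theorem, for a dense set of $f$ neither $f$ nor $f^*$ has an exceptional point over the path. We claim that the flow of such an $f$ exists.

Otherwise let $\tau_1$ be the first time that is not regular. The functions $\Phi$ and $\Phi^*$ given by \eqref{formula} for $f$ and $f^*$ are smooth up to $\tau_1$. For $\tau<\tau_1$ part (a) gives $\jap{\Phi^*,\Phi}=0$ after a translation of the argument of $\Phi^*$. We pass to a sequence $\tau\to\tau_1$ along which these translations converge. Differentiation gives
\[
\jap{\Phi^*,d\Phi}=\jap{\Phi^*,\Phi\del}\,dw=-d\wb\,\jap{\Phi^*\del,\Phi}.
\]
Hence $\jap{\Phi^*,\Phi\del}=-\jap{\Phi^*\del,\Phi}=j\lambda$ with a complex function $\lambda$. By the Dirac equations, $d(j\lambda\,dw)=\jap{d\Phi^*\wedge d\Phi}$ is complex valued. It therefore vanishes, and $\lambda$ is holomorphic.

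For $\tau<\tau_1$ the function $\lambda$ has no zeros, since $f_{t(\tau)}$ is immersed. By Hurwitz's theorem its limit either has no zeros or vanishes identically. In the second case $\Phi^*$ vanishes wherever $\Phi$ and $\Phi\del$ are independent, contrary to Lemma~\ref{inj}. In the first case $\Phi$ and $\Phi\del$ are everywhere independent, so $t(\tau_1)$ is regular. This contradiction proves the claim.
\end{proof}

\section*{Appendix}

We prove the two analytic lemmas. We work in the $\zeta$--plane, and $\chi$ denotes a smooth function that vanishes on a disc about $0$ and equals $1$ near infinity.

\begin{proof}[Proof (of Lemma \ref{analysis})]
Let $p$ range over a compact set. Let $L_\delta$ be the space with norm $\|\jap\zeta^{-\delta-1/2}v\|_{L^4}$, and let $W_\delta=\{v\in L_\delta\mid dv\in L_{\delta-1}\}$. Then $|v|\leq C\jap\zeta^\delta\|v\|_{W_\delta}$. We use the standard fact that $\dbar\colon W_{-1/2}\to L_{-3/2}$ is an isomorphism, see \cite{LM}. After multiplication by $\chi\zeta^{-n}$, this and Liouville's theorem give
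\[
v\in W_{n+1/2},\ \dbar v\in L_{n-3/2}\quad\Longrightarrow\quad v-\chi\zeta^nc\in W_{n-1/2}\ \text{ for some }c\in\Q, \tag{$*$}
\]
with the corresponding bounds.

We are free to modify $m_0$ on a compact set. Take $m_0=e^{\chi\log M}+\chi\,O(|\zeta|^{-1})$ with $\chi$ vanishing on a large disc. Then $m_0$ and $m_0^{-1}$ are bounded. Moreover $N=m_0^{-1}im_0$ is uniformly close to $i$, with $N-i=O(\jap\zeta^{-1})$. The conjugated operator is
\[
\tilde Dv=m_0^{-1}D(m_0v)=\dbar v+\tfrac12(N-i)\,\del_{\operatorname{Im}\zeta}v+m_0^{-1}(Dm_0)v .
\]
As a map $W_{-1/2}\to L_{-3/2}$, it is $\dbar$ plus a small term plus a compact term, hence Fredholm of index zero. Since the coefficients of the perturbation decay uniformly, it is norm continuous in $p$.

(a) Let $m\in\A^n$ and $v=m_0^{-1}m$. Interior estimates on dyadic annuli give $v\in W_{n+1/2}$. The equation then gives $\dbar v\in L_{n-3/2}$, so ($*$) applies. For $m=m_n$ the constant in ($*$) is $1$. Hence $m_0^{-1}(m-m_nc)\in W_{n-1/2}$, and we can iterate. Every coefficient and every remainder is bounded, uniformly in $p$, by $\|v\|_{W_{n+1/2}}$ and a Schwartz seminorm of $Dm$. The difference between $m$ and a Borel sum of its expansion decreases rapidly. It lies in $\Sch$ by interior estimates, because all derivatives of $q$ grow at most polynomially.

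(b) By the argument in (a), if $v\in W_{-1/2}$ and $\tilde Dv\in\Sch$, then $m_0v\in\A^{-1}$. Choose $\ell$ injective on the kernel at $p_0$, and choose $Y$ spanning a complement of the range. Then $D'$ is invertible at $p_0$. By norm continuity it is invertible nearby, with uniform bounds. This remains true if $Y$ and the points and weights of $\ell$ vary smoothly with $p$, because elements of $W_{-1/2}$ are H\"older continuous. That covers the last sentence of the lemma.

(c) Fix $p_1$. By (a), every element of $\A^{-1}$ at $p_1$ extends to an admissible family
\[
\sum_k\chi(\zeta/R_k)\,m_k(p)\,c_k+(\text{a fixed element of }\Sch).
\]
If the coefficients $c_k$ and the remainders range over bounded sets, the radii $R_k$ and all bounds can be chosen uniformly, also in $p_1$. The operator $D'$ maps admissible families to smooth families in $\Sch$. Solving order by order in $p-p_1$, using $G$ at $p_1$, we obtain for each $l$ an admissible family $m^{(l)}$ with $D'm^{(l)}-y=O(|p-p_1|^{l+1})$ in $\Sch$. By the uniform bounds in (a) and (b),
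\[
Gy-m^{(l)}=O(|p-p_1|^{l+1})
\]
in the supremum norm and in every coefficient, with constants independent of $p_1$. The quantities listed in (c) are smooth on admissible families. For $Gy$ they are thus approximated at every point by polynomials, with uniform error $O(|p-p_1|^{l+1})$. Such functions are of class $C^l$ \cite{Ca}.
\end{proof}

\begin{proof}[Proof (of Lemma \ref{variation})]
We first identify enough variations of the potential. Let $\dot U$ satisfy \eqref{Uper}. The equation $\dot\Psi\dbar-\dot\Psi Uj=\Psi\dot Uj$ is elliptic on $T_0$. It is solvable if $\dot U$ is orthogonal, for the real $L^2$--product, to finitely many smooth functions satisfying \eqref{Uper}. A solution is an infinitesimal conformal variation of $f$, hence tangent to $\M_0$. It changes the potential by $\dot U$, up to a constant phase rotation, and phase rotations preserve the equation $\Omega=0$. So we may use every $\dot U$ that satisfies these finitely many constraints.

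By Lemmas~\ref{analysis}(a) and \ref{UC} and their adjoint versions,
\[
Z_1=M\zeta^{-n}x+\dots,\qquad \kappa_1=x^*M^{-1}\zeta^{-n^*}+\dots
\]
with nonzero $x,x^*\in\Q$. Here $n\geq1$, and $n^*\geq1$ because $\jap\zeta^{-1}\kappa_1\in L^{4/3}$. Where $\Omega=0$ we have $a=-\kappa(Dm_0)$. By Stokes' theorem, $a_1(w_0)$ equals $-\pi x^*$ if $n^*=1$ and vanishes otherwise. Likewise $c_1(w_0)$ equals $\eps^{-1}x$ if $n=1$ and vanishes otherwise. So $x$ and $x^*$ are complex if $\mu_1=\nu_1=0$.

Extend $Z$ to an admissible family $\tilde Z$ along $U+\lambda\dot U$. Differentiating $GY=\tilde Z+G(Y-D'\tilde Z)$ at $\lambda=0$, where $\Omega=0$, gives $\dot\Omega=\kappa(D\del_\lambda\tilde Z-\dot qjZ)$. Both $\kappa$ and $\del_\lambda\tilde Z$ are $O(|\zeta|^{-1})$, so integration by parts leaves no boundary term. Therefore
\[
\dot\Omega_{11}=-\lim_{R'\to\infty}\int(1-\chi(\zeta/R'))\,\kappa_1\,\dot q\,j\,Z_1,\qquad \dot q=\eps\dot U\bar E/E . \tag{$**$}
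\]

We evaluate ($**$) on oscillating variations. The real linear map $\Lambda(\zeta)=\zeta-B|\eps|^2\bar\zeta$ is invertible. Put $e_\gamma(\zeta)=\exp(2i\operatorname{Im}(\Lambda(\gamma)\zeta))$. By \eqref{Uper}, the possible $\dot q$ are the smooth functions invariant under an action of the lattice $\eps^{-1}\Gamma$. In this action $\gamma$ sends a function $b$ to a unimodular constant times $e_\gamma\,b(\,\cdot-\gamma)$.

Say that a complex function $F$ has \emph{type $l$ and order $k$} if every derivative of $e_{\zeta_0}^{-l}F$ is $O(\jap{\zeta_0}^k)$ on the unit disc about $\zeta_0$. Invariant functions have type~1 and order~0. Types and orders add under multiplication, and conjugation reverses the type. The two parts $\alpha$ and $\beta E/\bar E$ of $m_k$ have types $0$ and $-1$, and the adjoint expansions have the same form. Put $\nu=n+n^*\geq2$. Then
\[
\kappa_1\dot qjZ_1=x^*F_0\,\dot q\,jx+\text{remainder},\qquad F_0=\chi\,\bar MM^{-1}\zeta^{-n^*}\bar\zeta^{-n}.
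\]
The components of the remainder are finite sums of terms $F\dot q$ and their conjugates, where $F$ has integer type $|l|\leq2$ and order $-\nu-1$.

By dilating a bump function, choose $b\in C^\infty_c$ with $\int b=1$ and $\sum_{\gamma\neq0}|\int e_\gamma b|<\frac12$. For large $R>0$ let $\dot q_R$ be the sum of the lattice translates of $b(\,\cdot-R)$ under the above action. The term with index $\gamma$ is supported near $R+\gamma$. Integration by parts bounds its integral against a function $F$ of type $l$ and order $k$ by
\[
C_Q\,\jap{R+\gamma}^{k}\,\jap{(l+1)(R+\gamma)-R}^{-Q}
\]
for every $Q$. For $k=-\nu-1$ the sum of these bounds over $\gamma$ is $O(R^{-\nu-1})$; if $l=-1$, this uses $\nu+1>2$.

For $F_0$ we have $l=0$, so the terms decrease rapidly in $\gamma$. As $F_0$ is homogeneous of degree $-\nu$ near infinity, replacing it by the constant $F_0(R)$ changes the sum by $O(R^{-\nu-1})$. All bounds are uniform in the cutoff in ($**$). Since $|F_0(R)|=R^{-\nu}$, we obtain
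\[
R^\nu\,\dot\Omega_{11}=x^*\lambda_R\,jx+O(R^{-1}),\qquad\lambda_R\in\C,\quad\tfrac12<|\lambda_R|<\tfrac32 .
\]
Replacing $b$ by $ib$ replaces $\lambda_R$ by $i\lambda_R$.

Each constraint, evaluated on $\dot q_R$, is the real part of the integral of $b(\,\cdot-R)$ against a function of type $-1$ and order $0$. It therefore decreases rapidly in $R$. Adding rapidly decreasing multiples of finitely many fixed variations, we satisfy the constraints without changing the last formula. The image of the derivative is a real subspace of $\Q$, hence closed. Letting $R\to\infty$ along a sequence for which $\lambda_R$ converges shows that it contains $x^*\C jx$.
\end{proof}

\end{document}
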